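\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Two scaling laws at the onset of chaos in a network of globally coupled logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ logistic maps with inertial and dissipative global coupling near the accumulation point of period doubling. For initial states in a shrinking interval we prove the scaling with factors $\delta$, $\alpha$, $2$ proposed by Ivanova and Kuznetsov. We then remove the restriction on initial states and obtain a different law. For almost every state in $[-1,1]^N$ all three parameters scale with $\delta$. Each element follows Feigenbaum's universal map with its own parameter, which is fixed by a single function of the 2-adic time lags between elements. In both laws the error is exponentially small, uniformly in $N$.
\end{abstract}

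Globally coupled maps are among the simplest models of a population whose members interact through a mean field. In Kaneko's network of logistic maps [1] the elements gather into clusters with a common state. The parameter space is divided into phases according to the number of clusters that arise from random initial conditions.

Near the onset of chaos the linearized renormalization group (RG) singles out two types of weak coupling, inertial and dissipative, with eigenvalues $\alpha=-2.5029\ldots$ and $2$ [2--4]. Ivanova and Kuznetsov [5] built a network containing both. They proposed that its phase diagram repeats itself when the distance to the critical parameter is divided by $\delta=4.6692\ldots$, the couplings by $\alpha$ and $2$, and the interval of initial conditions by $|\alpha|$. Their evidence was an analogy with a pair of maps, together with computed diagrams. Networks with a pacemaker were later studied by RG in [6]. We know of no proof of this law.

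Shrinking the interval is a serious restriction, because it makes all elements oscillate in phase. Elements started in a fixed interval settle with arbitrary time lags. Such states are familiar as phase multistability [7]. For two maps, Carvalho, Fernandez and Vilela Mendes [8] classified them by dyadic distance. They found numerically that the coupling needed to stabilize a $2^k$-cycle with the largest such distance falls like $e^{-1.535k}$. Also close to our subject is the RG treatment of a single map under a periodic or fractal drive [9--11], from which we take the idea of renormalizing the drive together with the map.

In this paper we prove the law of [5] at the level of return maps, and we find and prove the law that replaces it on the whole phase space. The new law has the factor $\delta$ for both couplings, in agreement with the exponent measured in [8], since $\ln\delta=1.541\ldots$

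The network of [5] is
\begin{equation}
x_{t+1}(i)=(1-\varepsilon_2)f(x_t(i))-\varepsilon_1x_t(i)+\varepsilon_1\langle x_t\rangle+\varepsilon_2\langle f(x_t)\rangle, \tag{1}
\end{equation}
where $f(x)=1-\lambda x^2$ and angular brackets denote the mean over the $N$ elements. Two elements belong to one cluster if the difference of their states tends to zero. Let $\lambda_c=1.401155\ldots$ be the accumulation point, and put
\[
f_c(x)=1-\lambda_cx^2,\qquad X(t)=f_c^t(0),\qquad a_k=X(2^k).
\]
Below, $J$ is a closed symmetric interval slightly larger than $[-1,1]$, and $\Omega$ is a thin convex complex neighborhood of $J$, also symmetric. The constants $c,C>0$ and $q<1$ may change from line to line. They never depend on $N$, $n$, the parameters or the initial state. Both theorems hold for $n\ge n_0$, with $n_0$ independent of $N$.

\medskip\noindent\textbf{Theorem 1 (shrinking interval).} \emph{Let
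\[
\lambda=\lambda_c(1+s\delta^{-n}),\quad \varepsilon_1=e_1\alpha^{-n},\quad \varepsilon_2=e_22^{-n},\qquad |s|,|e_1|,|e_2|\le c .
\]
In the variables $y(i)=\lambda x(i)/(\lambda_ca_n)$, each component of the $2^n$-th iterate of (1) differs on $\Omega^N$ by at most $Cq^n$ from that of a holomorphic map $\mathcal G_{s,e_1,e_2}$ independent of $n$. Whenever both sides are defined,}
\begin{equation}
\alpha\,\mathcal G_{s,e_1,e_2}\circ\mathcal G_{s,e_1,e_2}(y/\alpha)=\mathcal G_{\delta s,\,\alpha e_1,\,2e_2}(y). \tag{2}
\end{equation}

For the second law we use Feigenbaum's universal family
\[
G_s(y)=\lim_{n\to\infty}a_n^{-1}(f_c+s\delta^{-n})^{2^n}(a_ny).
\]
Time lags are regarded as elements of the 2-adic integers $\mathbb Z_2$, in which two numbers are close if they agree modulo a high power of $2$.

\medskip\noindent\textbf{Theorem 2 (fixed interval).} \emph{There is a H\"older continuous function $Q$ on $\mathbb Z_2$, with $Q(0)=-1/(2\lambda_c)$ and $Q(1)=2$, that has the following property. Let
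\[
\lambda=\lambda_c(1+s\delta^{-n}),\quad \varepsilon_1=e_1\delta^{-n},\quad \varepsilon_2=e_2\delta^{-n},\qquad |s|,|e_1|,|e_2|\le c .
\]
For almost every initial state in $[-1,1]^N$ there are integers $m_1,\dots,m_N$ such that, for each $i$ and all large $r$, the points $y_r=x_{r2^n-m_i}(i)/a_n$ lie in $J$ and
\begin{equation}
|y_{r+1}-G_{s_i}(y_r)|\le Cq^n,\qquad s_i=s+\frac1N\sum_{j=1}^NK(m_j-m_i), \tag{3}
\end{equation}
where
\[
K(\theta)=e_1[Q(\theta)-Q(0)]+e_2[Q(\theta+1)-Q(1)].
\]
The kernel $K$ vanishes identically only for $e_1=e_2=0$.}

\medskip
The last assertion means that $\delta$ is the exact scaling factor in every direction of the coupling plane. On the other hand $K(0)=0$, so states that are in phase do not feel couplings of order $\delta^{-n}$. This is why Theorem 1 involves much larger ones. The bound $c$ costs nothing, since any bounded set of $(s,e_1,e_2)$ is brought below it by lowering $n$ by a constant.

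Let us recall what is known about a single map. Put $\alpha_k=a_k/a_{k+1}$ and $g_k(y)=f_c^{2^k}(a_ky)/a_k$.

(A) The maps $g_k$ converge exponentially, in a complex neighborhood of $[-1,1]$, to the even solution of $g(y)=\alpha g(g(y/\alpha))$, $g(0)=1$, and $\alpha_k\to\alpha$ exponentially [12--14]. The rigorous enclosures [12,15] of
\[
g(y)=1-1.52763y^2+0.10482y^4+0.02671y^6-0.00353y^8+\dots
\]
show that $g$ is strictly concave on $[-1,1]$, that $|g'(1/\alpha)|<1.2$, and that its fixed point has multiplier $-1.601\ldots$ Also $g'(1)=\alpha$.

(B) On bounded even holomorphic functions on $\Omega$, with the supremum norm, the operator
\[
Lu(y)=\alpha\,[\,g'(g(y/\alpha))\,u(y/\alpha)+u(g(y/\alpha))\,]
\]
has the simple eigenvalue $\delta$, and the rest of its spectrum lies in the closed unit disk. The logistic family crosses the stable manifold of $g$ transversally [12--14]. (The usual normalized operator is the quotient of $L$ by the eigenfunction $g-yg'$, of eigenvalue $1$. The spectrum is the same as on Lanford's domain, since a power of $L$ extends functions from $\Omega$ to that domain.)

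(C) Each $g_k$ maps $J$ into its interior and has one fixed point $y_k^*$ in $J$, which is repelling. Every orbit in $J$ not starting at $\pm y_k^*$ enters the interior of $J/\alpha_k$. The same holds for $g$. The intervals $f_c^t(a_kJ)$, $0\le t<2^k$, are disjoint. These are standard properties of infinitely renormalizable maps with negative Schwarzian derivative [16].

By (A) we can choose $J$ and $\Omega$, then a small ball $\mathcal B$ about $g$, and then a large $k_0$, so that the following holds for $k\ge k_0$ and $h\in\mathcal B$. The map $g_k$ lies within a quarter of the radius of $\mathcal B$ from $g$. The sets $J$, $\Omega/\alpha_k$ and $h(\Omega/\alpha_k)$ lie well inside a fixed convex compact subset of $\Omega$, and
\begin{equation}
|h'|\le2.52\ \text{ on that subset},\quad |h'|\le1.22\ \text{ on }\Omega/\alpha_k,\quad 2.5\le|\alpha_k|\le2.51. \tag{4}
\end{equation}
Real maps in $\mathcal B$ send $J$ into a fixed compact part of its interior. The operation
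\[
R_k(h_0,h_1)(y)=\alpha_kh_1(h_0(y/\alpha_k))
\]
is then Lipschitz with constant $2.51\cdot3.52<9$. We shall only use maps in the concentric ball of half the radius, where Cauchy's estimates bound the second derivative of $R_k$.

We first study one element under an external drive,
\begin{equation}
z_{t+1}=f_c(z_t)+\eta_t. \tag{5}
\end{equation}
Its map of level $k$ is $F_k[\eta]:z_0/a_k\mapsto z_{2^k}/a_k$. Thus $F_k[0]=g_k$ and
\[
F_{k+1}[\eta]=R_k\big(F_k[\eta],\,F_k[\eta(\cdot+2^k)]\big).
\]
Let $D_k[\eta]$ be the derivative of $F_k$ at zero drive in the direction $\eta$. Then
\begin{equation}
\|D_k[\eta]\|\le C9^k\sup|\eta|. \tag{6}
\end{equation}
Here and below, the supremum is over the times on which the map depends.

Call a drive \emph{regular with constant $H$} if $|\eta_t|\le H$ and $|\eta_t-\eta_{t'}|\le2^{-k}H$ whenever $t\equiv t'\pmod{2^k}$. A drive is \emph{of class $(H,n)$} if it stays within $2^{-n}H$ of such a drive $\eta^*$, called its regular part. Both properties are invariant under time shifts. The analysis rests on the inequality $9/2<\delta$: the oscillating part of a regular drive grows more slowly under the RG than a shift of the parameter.

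\medskip\noindent\textbf{Lemma 1.} \emph{There are an eigenfunction $v\neq0$ of $L$, with eigenvalue $\delta$, and a linear functional $\ell$ on regular drives, with $\ell(1)=1$, such that $\|\delta^{-k}D_k[\eta]-\ell(\eta)v\|\le CHq^k$.}

\medskip\noindent\emph{Proof.} Let $L_k$ be $L$ with $g_k,\alpha_k$ in place of $g,\alpha$, so that $\|L_k-L\|\le Cq^k$. Differentiation gives
\[
D_{k+1}[\eta]=L_kD_k[\eta]+\alpha_kD_k[\eta(\cdot+2^k)-\eta]\circ g_k(\cdot/\alpha_k).
\]
By (6) the last term is $O((9/2)^kH)$. Hence $w_k=\delta^{-k}D_k[\eta]$ satisfies
\[
w_{k+1}=\delta^{-1}Lw_k+O\big(q^k(\|w_k\|+H)\big).
\]
By (B) the powers of $\delta^{-1}L$ converge exponentially to a projection of rank one. Gronwall's inequality gives $w_k=O(H)$, and then $w_k$ converges exponentially to an element of the range of that projection. For $\eta=1$ the limit is nonzero by transversality, and we call it $v$. $\square$

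\medskip\noindent\textbf{Lemma 2.} \emph{There are $c_1,C_1>0$ such that, if $n\ge k_0$, $H\delta^n\le c_1$ and $\eta,\eta'$ are of class $(H,n)$, then:}

(a) \emph{for $k_0\le k\le n$,}
\[
\|F_k[\eta]-g_k\|\le CH\delta^k,\qquad \|F_k[\eta]-F_k[\eta']\|\le C9^k\sup|\eta-\eta'|;
\]

(b) \emph{$\|F_n[\eta]-G_{\delta^n\ell(\eta^*)}\|\le Cq^n$;}

(c) \emph{orbits $z,z'$ driven by $\eta,\eta'$ and starting in $a_nJ$ satisfy, for $0\le t<2^n$ and $t'\equiv t\pmod{2^n}$,}
\[
|z_t-z'_t|\le C2^{-n}\Big(\frac{|z_0-z_0'|}{|a_n|}+9^n\sup|\eta-\eta'|\Big),\qquad |z_t-X(t')|\le C_12^{-n}.
\]

\noindent\emph{Proof.} (a) Lemma 1 and (6) give $\|D_k[\eta]\|\le CH\delta^k$ for $k\le n$. Let $E_k$ be the supremum of $\|F_k[\eta]-g_k-D_k[\eta]\|$ over the class. Then $E_{k_0}\le CH^2$ and
\[
E_{k+1}\le9E_k+C(H\delta^k+E_k)^2 .
\]
Since $\delta^2>9$, induction gives $E_k\le C(H\delta^k)^2$ for small $c_1$, and all the maps stay in the inner half of $\mathcal B$. The second inequality follows from the Lipschitz bound on $R_k$.

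(b) The same estimates show that
\[
F_k=g+\delta^k\ell(\eta^*)v+O\big(q^k+(H\delta^k)^2\big)
\]
for $\eta$ and for all its shifts by multiples of $2^k$. Take a second drive $\tilde\eta$ satisfying the hypotheses at level $\tilde n\in\{n,n+1\}$, with $\delta^{\tilde n}\ell(\tilde\eta^*)=\delta^n\ell(\eta^*)$. At levels $n-p$ and $\tilde n-p$ the two sequences of maps differ by $O(q^{n-p}+\delta^{-2p})$. Each further step multiplies the difference by at most $9$ and adds $O(q^{n-p})$, from the difference of the factors $\alpha_k$. The final difference is therefore at most
\[
C9^p(q^{n-p}+\delta^{-2p}).
\]
This is exponentially small in $n$ for $p=\lfloor\vartheta n\rfloor$ with a small fixed $\vartheta>0$. For constant drives and $\tilde n=n+1$ we recover the exponential convergence that defines $G_s$ for small $s$. For $\tilde n=n$ and the constant drive $\tilde\eta=\ell(\eta^*)$ we get (b), after decreasing $c_1$.

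(c) Let $d_k$ be the largest value of $|z_t-z'_t|/|a_k|$ over multiples $t$ of $2^k$ in $[0,2^n)$. A point $y\in J$ of level $k+1$ gives two points of level $k$, namely $y/\alpha_k$ and $F_k(y/\alpha_k)$. By (4), both depend on $y$ with Lipschitz constant below $1/2$. Hence
\[
d_k\le\tfrac12d_{k+1}+C9^k\sup|\eta-\eta'| .
\]
Summing down to $k_0$ proves the first inequality, because the remaining levels only affect the constant.

Now take $\eta'=0$ and $z_0'=0$, and use the first bound of (a) for the last term of the recursion. This gives $|z_t-X(t)|\le C2^{-n}(1+H\delta^n)$. The case of zero drive, with $z_0=X(r2^n)$, gives $|X(t)-X(t')|\le C2^{-n}$. Together these prove the second inequality. $\square$

\medskip
In particular $X$ is a regular drive, and it extends continuously to $\mathbb Z_2$. We define
\begin{equation}
Q(\theta)=\ell\big(X(\cdot+\theta)\big). \tag{7}
\end{equation}
By Lemma 1 and (6), $|Q(\theta)-Q(\theta')|\le Cq^k$ if $\theta\equiv\theta'\pmod{2^k}$. So $Q$ is H\"older continuous.

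\medskip\noindent\textbf{Lemma 3.} \emph{$Q(0)=-1/(2\lambda_c)$ and $Q(1)=2$. If $K\equiv0$, then $e_1=e_2=0$.}

\medskip\noindent\emph{Proof.} For $\chi(x)=1$ or $\chi(x)=x$, put $u=\chi\circ f_c-f_c'\chi$. Then $u=1+2\lambda_cx$ or $u=2-f_c$, respectively. Fix $y\in J$. For the drive $u(f_c^t(a_ky))$ the linearization of (5) telescopes, and
\[
D_k(y)=a_k^{-1}\big[\chi(a_kg_k(y))-g_k'(y)\chi(a_ky)\big]=O(|\alpha|^k).
\]
By Lemma 2(c) this drive differs from $u(X(t))$ by $O(2^{-k})$. Hence $D_k[u\circ X](y)=O((9/2)^k)$ for every $y\in J$, and Lemma 1 gives $\ell(u\circ X)=0$. These two identities are the stated values of $Q$.

Let $\bar X$ be the mean of $X$ over $\mathbb Z_2$. The convergence in Lemma 1 is uniform in the shift, so the mean of $Q$ is $\ell(\bar X)=\bar X$. If $K\equiv0$, it follows that
\[
e_1(Q(\theta)-\bar X)=-e_2(Q(\theta+1)-\bar X).
\]
As $Q$ is not constant, comparing suprema gives $|e_1|=|e_2|$. If these are nonzero, then either $Q(0)=Q(1)$ or $Q(0)+Q(1)=2\bar X$. The first is false. So is the second, because $Q(0)+Q(1)>1.6$, while $2\bar X$ is the mean of $X+f_c(X)\le1+1/(4\lambda_c)<1.2$. $\square$

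\medskip\noindent\emph{Proof of Theorem 1.} In the variable $\lambda x/\lambda_c$ the network keeps the form (1), with $f=f_c+s\delta^{-n}$. Write its $2^k$-th iterate, rescaled by $a_k$, as
\[
\mathcal F_k(y)_i=h_k(y_i)+U_k(y)_i,\qquad h_k=F_k[s\delta^{-n}].
\]
The coupling $U_k$ vanishes on the diagonal. We measure it by
\[
\|U\|=\sup_{y\in\Omega^N}\frac{\max_i|U(y)_i|}{\max_{i,j}|y_i-y_j|}.
\]
With $w=y/\alpha_k$, one RG step reads
\[
U_{k+1}(y)_i=\alpha_k\big[h_k\big(h_k(w_i)+U_k(w)_i\big)-h_k(h_k(w_i))+U_k(\mathcal F_k(w))_i\big].
\]
For small $U_k$, (4) gives $\|U_{k+1}\|\le(2.52+1.22+2\|U_k\|)\|U_k\|$. The step is holomorphic in $h_k$, $U_k$ and $\alpha_k$, with bounds independent of $N$. By Cauchy's estimates it is Lipschitz in these arguments, with constant $3.8$ in $U_k$, and
\begin{equation}
U_{k+1}=\mathcal L_kU_k+O\big((\|h_k-g_k\|+\|U_k\|)\|U_k\|\big),\qquad\|\mathcal L_k\|\le3.74, \tag{8}
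\end{equation}
where $\mathcal L_k$ is the linearization at $(g_k,0)$.

Let $V_k$ and $W_k$ be the derivatives of $U_k$ in $\varepsilon_1$ and $\varepsilon_2$ at the critical point. Both evolve under $\mathcal L_k$ and have the form $N^{-1}\sum_ju_k(y_i,y_j)$, where now $y,y'$ denote scalars and
\[
u_k(y,y')=\varphi_k(y)(y'-y)+\rho_k(y,y')(y'-y)^2 .
\]
Put $w=y/\alpha_k$ and $w'=y'/\alpha_k$, and let square brackets after $g_k$ denote divided differences. Then
\begin{align*}
\varphi_{k+1}(y)&=g_k'(g_k(w))\varphi_k(w)+g_k'(w)\varphi_k(g_k(w)),\\
\alpha_k\rho_{k+1}(y,y')&=g_k'(g_k(w))\rho_k(w,w')+g_k[w,w']^2\rho_k(g_k(w),g_k(w'))\\
&\qquad+g_k[w,w,w']\varphi_k(g_k(w)).
\end{align*}
The first line is the reduced coupling equation of [2,4]. We use the elementary fact that a solution of $\xi_{k+1}=T_k\xi_k+b_k$ converges exponentially if $T_k$ and $b_k$ do and $\|T_k\|$ stays below a constant less than $1$.

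For $W_k$ we have $\varphi_0=f_c'$, and the chain rule gives $\varphi_k=2^kg_k'$. For $V_k$ we have $\varphi_0=1$ and $\varphi_{k+1}(0)=g_k'(1)\varphi_k(0)$, so $\alpha^{-k}\varphi_k(0)$ converges exponentially to a nonzero limit. Write $\varphi_k=\varphi_k(0)+g_k'\psi_k$, which is possible because $g_k'(y)/y$ is bounded away from zero on $\Omega$. Then
\[
\psi_{k+1}(y)=\psi_k(w)+\psi_k(g_k(w))+\varphi_k(0)\,\frac{g_k'(g_k(w))+g_k'(w)-g_k'(1)}{g_{k+1}'(y)} .
\]
The fraction is holomorphic and converges exponentially. Since $2<|\alpha|$, the sequence $\alpha^{-k}\psi_k$ converges exponentially as well. In both cases the operator acting on $\rho_k$ has norm at most $(2.52+1.22^2)/2.5<2$. Therefore $\alpha^{-k}V_k\to V$ and $2^{-k}W_k\to W$ exponentially, uniformly in $N$.

Put $E_k=\|U_k-\varepsilon_1V_k-\varepsilon_2W_k\|$. Cauchy's estimates for the $2^{k_0}$-th iterate give $E_{k_0}\le Cc^24^{-n}$. By (8) and Lemma 2(a),
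\[
E_{k+1}\le3.74E_k+C(c\,2^{k-n}+E_k)^2 .
\]
Since $3.74<4$, induction gives $E_k\le Cc^24^{k-n}$ for small $c$. Thus
\[
U_{n-p}=e_1\alpha^{-p}V+e_22^{-p}W+O(q^{n-p}+4^{-p}).
\]
The leading terms do not change when $n$ is replaced by $n+1$. During the remaining $p$ steps, the maps $h$ and the scale factors of the two systems differ by $O(q^{n-p})$, by Lemma 2(b) and (A). So the final couplings differ by at most $C\,3.8^p(q^{n-p}+4^{-p})$. Taking $p=\lfloor\vartheta n\rfloor$ with small $\vartheta$ proves exponential convergence. One more RG step, followed by $n\to\infty$, gives (2). $\square$

\medskip
The dissipative parameter used in [5] is $\varepsilon_2-0.088\varepsilon_1$. This changes $e_2$ by $O((2/|\alpha|)^n)$ and does not affect the limit.

Theorem 1 gives the scaling of Kaneko's phases wherever almost every point of $J^N$ is attracted to a hyperbolic attracting cycle of $\mathcal G_{s,e_1,e_2}$. Indeed, the convergence holds with derivatives, so these cycles and compact subsets of their basins persist. Their clusters persist too, because the subspaces $y_i=y_j$ are invariant for every $n$. For $y$ uniform in $J^N$, the probability of each number of clusters therefore converges as $n\to\infty$.

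\medskip\noindent\emph{Proof of Theorem 2.} Put $\kappa=c\delta^{-n}$. The substitution
\[
z=(\lambda/\lambda_c)\big[(1-\varepsilon_2)x+\varepsilon_1/(2\lambda)\big]
\]
turns (1) exactly into $N$ copies of (5), with the common drive
\[
\eta_t=\frac{\lambda}{\lambda_c}\Big[(1-\varepsilon_2)^2+(1-\varepsilon_2)\big(\varepsilon_1\langle x_t\rangle+\varepsilon_2\langle f(x_t)\rangle\big)+\frac{2\varepsilon_1+\varepsilon_1^2}{4\lambda}\Big]-1 .
\]
As a function of $z_t\in J^N$, the drive has size $O(\kappa)$ and Lipschitz constant $O(\kappa)$ in the maximum norm. In particular the orbit stays in $J^N$. By Lemma 3,
\begin{equation}
\eta_t=s\delta^{-n}+\varepsilon_1[\langle z_t\rangle-Q(0)]+\varepsilon_2[\langle f_c(z_t)\rangle-Q(1)]+O(\kappa^2). \tag{9}
\end{equation}

Say that an element is \emph{locked at level $k$ with lag $m$} if $z_t\in a_kJ$ for all large $t\equiv-m\pmod{2^k}$. We call these $t$ its observation times. The element \emph{lingers at level $k$} if, at all large observation times, $z_t/a_k$ lies in a small closed interval $I_k$ about $y_k^*$.

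For $k\ge k_0$ we use one interval about the fixed point of $g$, on which $|h'|\ge1.595$ for all $h\in\mathcal B$. For $k<k_0$ we require $|g_k'|^{2^{k_0-k}}>2.55$ on $I_k$. This is possible for large $k_0$, since the multipliers exceed $1$ in modulus and tend to $-1.601\ldots$

Suppose an element is locked at level $k$ and its successive maps of that level are close to $g_k$. Then it either lingers at level $k$ or is locked at level $k+1$. Indeed, by (C) and compactness, a point outside $I_k\cup(-I_k)$ reaches $J/\alpha_k$ in a bounded number of steps, and then returns there at every second step. An orbit that never does so stays in $I_k$ after its first step. For $k\ge k_0$ it suffices here that the maps belong to $\mathcal B$, provided $\mathcal B$ was chosen small enough. For $k<k_0$ it suffices that $c$ be small.

We prove by induction, for $k_0\le k\le n$, that for almost every initial state all elements are locked at level $k$, with lags $m_j$ such that
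\begin{equation}
|z_t(j)-X(t+m_j)|\le C_12^{-k}\qquad\text{for all large }t. \tag{10}
\end{equation}
By the alternative just proved, every element is locked at level $k_0$ or lingers at a lower level. If none lingers, Lemma 2(c) gives (10) for $k=k_0$.

Suppose (10) holds at level $k$. By (9), for large $t$ the drive is within $C\kappa2^{-k}$ of the regular drive
\[
\eta^*_t=s\delta^{-n}+\frac1N\sum_j\Big(\varepsilon_1[X(t+m_j)-Q(0)]+\varepsilon_2[X(t+m_j+1)-Q(1)]\Big).
\]
It is therefore of classes $(C_2\kappa,k)$ and $(C_2\kappa,k+1)$, for a fixed $C_2$. Choose $c\le c_1/C_2$. If $k<n$, Lemma 2 applies at both levels, so every element lingers at level $k$ or is locked at level $k+1$. If none lingers, Lemma 2(c) gives (10) at level $k+1$, with the same $C_1$.

To complete the induction we must show that lingering occurs only on a null set. Let $k'$ be the level to be reached, that is, $k_0$ or $k+1$, and put $P=2^{k'}$. Specify which elements are locked at level $k'$, which linger and at what levels, and all their lags. Specify also a time $T$ from which these conditions hold, together with (10) in the inductive step. There are countably many such choices, and each defines a compact set $S$ of initial states.

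Suppose element $i$ lingers, and let $\tau\ge T+P$ be one of its observation times. We claim that the image of $S$ at time $\tau$ meets each line parallel to the $i$-th axis in at most one point. Let $z,z'$ be orbits from $S$ whose states at time $\tau$ agree except possibly in coordinate $i$. Put
\[
b=2.53,\qquad \Delta=\sup_{t\ge\tau}\,b^{-(t-\tau)/P}\max_j|z_t(j)-z_t'(j)|<\infty .
\]
Their drives differ by at most $C\kappa\Delta b^{(t-\tau)/P}$.

For each element, divide time into blocks of length $P$ that start at its observation times, with block $0$ containing $\tau$. For element $i$, let block $0$ start at $\tau$. For the others, replace the primed state and drive before $\tau$ by the unprimed ones. This still gives a solution of (5), and the drive stays in the same class, since both drives are close to the same regular part.

For a given element, let $u_r$ be $|z-z'|/|a_{k'}|$ at the start of block $r$. Put $\omega=C9^{k'}\kappa\Delta$. By (4), the choice of the intervals $I_k$, and Lemma 2(a),
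\begin{align*}
u_{r+1}&\le2.52u_r+\omega b^r,\quad u_0=0,&&\text{if the element is locked at level }k',\\
u_{r+1}&\ge2.54u_r-\omega b^r,\quad \sup_ru_r<\infty,&&\text{if it lingers.}
\end{align*}
Summing the first inequality forward and the second backward gives $u_r\le100\,\omega b^r$ in both cases. Lemma 2(c) then bounds $|z_t-z'_t|$ inside block $r$ by $C2^{-k'}\omega b^r$. For a lingering element it is applied to each half of the block. (For levels below $k_0$, the corresponding bounds follow from smoothness of finitely many iterates.) Hence
\[
\Delta\le C(9/2)^{k'}\kappa\,\Delta\le Cc\,\Delta ,
\]
and $\Delta=0$ for small $c$. This proves the claim.

By Fubini's theorem the image of $S$ is null. The map (1) is polynomial, and its Jacobian does not vanish at $(1,\dots,1)$, where the derivative is close to $-2\lambda$ times the identity. So preimages of null sets are null, and $S$ is null. The induction is complete.

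Now use (10) with $k=n$. Seen from a late observation time of element $i$, the drive is of class $(C\kappa,n)$, with regular part $t\mapsto\eta^*_{t-m_i}$. By (7), the value of $\delta^n\ell$ on this part is $s_i$. Lemma 2(b) gives (3) in the variable $z$. Returning to $x$ changes $y_r$ by only $O((|\alpha|/\delta)^n)$. The assertions about $Q$ and $K$ were proved above. $\square$

\medskip
It remains to find the lags for random initial conditions. By (C), the $f_c$-orbit of any $x\in[-1,1]$ outside a countable set is locked at every level. Its lags define a number $\theta(x)\in\mathbb Z_2$. Let $\nu$ be the law of $\theta(x)$ for $x$ uniform in $[-1,1]$.

\medskip\noindent\textbf{Corollary.} \emph{Let the initial states be independent and uniform in $[-1,1]$, and put $\theta_j=\theta(x_0(j))$. In Theorem 2, as $n\to\infty$,
\[
s_i-s-\frac1N\sum_jK(\theta_j-\theta_i)\to0
\]
in probability, uniformly in $N$. As $N\to\infty$, the average tends almost surely to $\int K(\theta-\theta_i)\,d\nu(\theta)$. For fixed $N$, the probability of $N$ distinct clusters tends to $1$ as $(\lambda,\varepsilon_1,\varepsilon_2)\to(\lambda_c,0,0)$.}

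\medskip\noindent\emph{Proof.} Fix $k$. The unperturbed orbit of $x_0(j)$ enters the interior of $a_kJ$ in finite time. So does the driven orbit, with the same lag, if the drive is small enough, and it is then locked. The drive is small whatever the other elements do. Hence $m_j\equiv\theta_j\pmod{2^k}$ once $n$ exceeds a bound depending only on $k$ and $x_0(j)$. The two limits follow from the continuity of $K$ and the law of large numbers.

Elements whose lags differ modulo $2^k$ stay in separated intervals. For the last assertion it therefore suffices that $\nu$ have no atoms. Work on the maximal bounded invariant interval of $f_c$, and let $T_k=a_{k-1}(-y^*_{k-1},y^*_{k-1})$. Almost every point lies in an interval that the first entry map sends monotonically onto $T_k$, and $\theta$ is constant modulo $2^k$ on that interval.

By (A), the points $X(t)$ outside $T_k$ are at distance at least $c|T_k|$ from it. By the Koebe principle [16], the entry branches have uniformly bounded distortion. The subintervals $T_{k+1}$ and $a_k(y_k^*,1)$ each fill a definite fraction of $T_k$, and they give opposite values of the next binary digit of $\theta$. So every residue class modulo $2^k$ has measure at most $C(1-c)^k$. $\square$

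\medskip
For fixed $N$, then, the number of clusters does not distinguish parameter values close to the critical point unless the interval of initial states is shrunk. The scaling shows itself in the parameters $s_i$.

These parameters really differ from one element to another. If one element has lag $0$ and all the others have lag $\theta$, the two values differ by $[(N-1)K(\theta)-K(-\theta)]/N$. For $N\ge3$ and nonzero coupling, this is nonzero where $|K|$ is largest. Every residue class of $\theta(x)$ contains an interval of initial states, so nearby configurations have positive probability. Identical elements of one network are then at different stages of the cascade at the same $\lambda$.

To conclude, the network (1) obeys two scaling laws at the same critical point. For states that are in phase the factors are $(\delta,\alpha,2)$, and the limit is a coupled system. For almost all states in a fixed interval the factors are $(\delta,\delta,\delta)$, and the limit is a set of uncoupled universal maps whose parameters record the time lags. The proofs of both theorems use only that the weights $1/N$ are nonnegative and sum to one. They hold with the same constants on any weighted network, with $N^{-1}\sum_j$ replaced by the weighted mean at element $i$.

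Both theorems concern return maps. We have deduced convergence of the cluster statistics in Theorem 1 only where hyperbolic cycles attract almost every orbit. We have also treated only logistic elements. The family $G_s$ is universal up to the choice of scales, whereas the function $Q$ depends on the model, as its value at $0$ shows.

\end{document}
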